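\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\dst}{\textsc{Directed Steiner Tree}\xspace}
\newcommand{\dsf}{\textsc{Directed Steiner Forest}\xspace}
\newcommand{\kma}[1]{\textsc{Weighted $#1$-Failure Matching Augmentation}\xspace}
\newcommand{\kflow}[1]{\textsc{$#1$-Failure Flow}\xspace}
\newcommand{\reqcover}{\textsc{Request Cover}\xspace}

\title{Securing Matchings Against Two Edge Failures\\ at Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
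\maketitle

\begin{abstract}
Given a bipartite graph and a price for each missing edge, we want to buy a cheapest set of edges such that a perfect matching remains after any two edges are deleted. We give a deterministic polynomial-time $O(n^\varepsilon)$-approximation algorithm for every $\varepsilon>0$, and a polylogarithmic approximation in quasi-polynomial time. The problem contains Directed Steiner Tree, for which no better type of guarantee is known. The best published ratio was $n^{1/2+\varepsilon}$, and it applied to a single failure only. Our algorithm works for arbitrary unit-capacity flows with safe and vulnerable arcs. It rests on a decomposition theorem: all repairs in a network that survives two failures can be routed through a family of rooted subnetworks in which each arc occurs $O(\log^2 n)$ times.
\end{abstract}

\section{Introduction}

Call a bipartite graph \emph{$k$-robust} if it still has a perfect matching whenever at most $k$ of its edges are deleted. Think of an edge as the ability of a machine to perform a task. Each new ability has its own price, and we look for the cheapest upgrade after which all tasks can be assigned even if $k$ abilities are lost.

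Hommelsheim, M\"uhlenthaler and Schaudt~\cite{HMS} introduced this augmentation problem for $k=1$. For unit costs they determined its approximability up to a constant factor. For arbitrary costs they obtained the ratio $n^{1/2+\varepsilon}$ by a reduction to \dsf. They proposed a constant number of failures as the next case to study.

A second failure changes the nature of the problem. One failed matching edge is repaired along an alternating cycle. Two failed matching edges must be repaired by disjoint paths, and it is not enough that each of them can be repaired separately. So every \emph{pair} of matching edges imposes a connectivity demand, and these demands share neither a source nor a sink. This looks like a fault-tolerant version of \dsf, which has no polylogarithmic approximation under standard assumptions~\cite{DK}. We show that the problem nevertheless behaves like the much easier \dst problem.

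\paragraph*{Our Contribution}
For a bipartite graph with edge set $E$, let $\overline E$ be the set of missing edges between its two sides. We study the following problem for $k=2$.

\begin{quote}
\kma{k}\\
\textbf{instance:} Bipartite graph $G=(U+W,E)$ with a perfect matching, non-negative costs on $\overline E$.\\
\textbf{task:} Find a cheapest set $L\subseteq\overline E$ such that $G+L$ is $k$-robust.
\end{quote}

Our main result is a deterministic $O(h^4n^{3/h}\log^{10}n)$-approximation algorithm that runs in time $n^{O(h)}$, for any $1\le h\le\log_2 n$ (Theorem~\ref{thm:main}). This gives the ratio $O(n^\varepsilon)$ in polynomial time and a polylogarithmic ratio in quasi-polynomial time. To our knowledge, no non-trivial guarantee has been published for two failures and arbitrary costs. The result is tight in the following sense. The problem is at least as hard to approximate as \dst (Proposition~\ref{prop:hard}). Hence a ratio $n^{o(1)}$ in polynomial time would be new for that problem, and a ratio $\log^{2-\varepsilon}n$ is unlikely to be achievable. We do not resolve the case of three or more failures.

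The algorithm applies to a more general problem. The perfect matching may be replaced by any unit-capacity flow with prescribed supplies, an arbitrary subset of the arcs may be declared safe, and no part of the network has to be free. The algorithm also covers $k=1$.

The proof has three steps. First, we fix a cheapest flow and express robustness by \emph{requests} in its residual digraph. A request asks for a path between two small vertex sets that avoids one given arc.

Second, we show that the requests of a feasible solution can be distributed among subnetworks, each with a root through which its requests are routed, such that each arc belongs to $O(\log^2n)$ subnetworks (Theorem~\ref{thm:structure}). This is the main new ingredient, and the analogous statement for \dsf is false. It holds here because \emph{all} pairs of failures must be survived. If several matching edges depend on one bottleneck arc, then any two of them must be repaired in series, so all of them lie on a single path. We organize these paths along the dominator structure of the solution.

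Third, we find such rooted subnetworks approximately. The usual approach to \dst replaces long paths by shortest paths. That is not allowed here, since a shortest path may contain the arc that a request has to avoid. We replace each path by a small \emph{bundle} of paths instead. The bundle is computed without knowing the path and avoids almost every failure that the path avoids.

\paragraph*{Related work}
The best known guarantees for \dst are $O(n^\varepsilon)$ in polynomial time and polylogarithmic in quasi-polynomial time~\cite{Zel,CCC}. Halperin and Krauthgamer~\cite{HK} proved hardness within $\log^{2-\varepsilon}n$.

The closest earlier result is due to Grandoni and Laekhanukit~\cite{GL}. They give a randomized algorithm with guarantees of the same type for finding two disjoint paths from one root to each terminal. Their problem is a special case of ours, and its root is part of the input. From their work we take the idea of combining divergent spanning trees~\cite{GT} with a congestion form of height reduction~\cite{Zel,HRZ}. We also follow them in using low congestion to limit the harm done by one failed arc; our bundles replace their LP-guided sampling of paths. Routing demands through a common root, and the way we couple the two halves of such a route in a linear program, come from the junction trees of Chekuri, Even, Gupta and Segev~\cite{CEGS}.

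Robust matching problems belong to the bulk-robust model~\cite{ASZ}, in which they were first studied in~\cite{ABM}. Adjiashvili, Hommelsheim, M\"uhlenthaler and Schaudt~\cite{AHMS} consider $\ell$ disjoint $s$-$t$ paths under the failure of one vulnerable arc and give an $(\ell+1)$-approximation. Theorem~\ref{thm:main} gives a ratio for this problem that does not depend on $\ell$, and it allows a second failure.

It is stated in~\cite{HMS} that one failure already makes the weighted problem as hard as \dsf. This conflicts with our result. The reduction given there has a gap, which we describe in Section~\ref{sec:hard}.

\paragraph*{Notation}
Digraphs may have parallel arcs but no loops. Paths and cycles are directed, and a path may consist of one vertex. We identify paths and subgraphs with their arc sets. For a vertex set $X$, we write $\delta^+_H(X)$ and $\delta^-_H(X)$ for the arcs of $H$ that leave and enter $X$, and $H[X]$ for the induced subgraph. For a function $c$ on arcs, $c(H)$ is its sum over $H$. Throughout, $n$ denotes the number of vertices plus the number of arcs of the digraph at hand. For matchings this is polynomial in the number of vertices. Running times omit a factor polynomial in the encoding length of the costs.

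\paragraph*{Organization of the Paper}
Section~\ref{sec:requests} translates robustness into requests. Section~\ref{sec:cover} gives an algorithm for satisfying requests, provided that a good solution can be decomposed. Section~\ref{sec:main} proves that such a decomposition exists and derives the main theorem. Section~\ref{sec:hard} contains the lower bound and Section~\ref{sec:conclusion} concludes. Three routine proofs are in the appendix.

\section{Robust Matchings and Residual Connectivity}
\label{sec:requests}

Let $G=(V,A)$ be a digraph and $b\in\mathbb Z^V$. A \emph{$b$-flow} is a set $M\subseteq A$ with $|\delta^+_M(v)|-|\delta^-_M(v)|=b(v)$ for all $v\in V$. Given a set $A^*\subseteq A$ of \emph{vulnerable} arcs, we call $H\subseteq A$ \emph{$k$-robust} if $H\setminus F$ contains a $b$-flow for every $F\subseteq A^*$ with $|F|\le k$.

\begin{quote}
\kflow{k}\\
\textbf{instance:} Digraph $G=(V,A)$, supplies $b\in\mathbb Z^V$, vulnerable arcs $A^*\subseteq A$, non-negative costs $c$ on $A$.\\
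\textbf{task:} Find a cheapest $k$-robust set $H\subseteq A$.
\end{quote}

To obtain \kma{k}, direct all edges of $E\cup\overline E$ from $U$ to $W$, make them all vulnerable, give $E$ cost zero, and let $b=1$ on $U$ and $b=-1$ on $W$. For fixed $k$, feasibility can be tested by trying all sets $F$, so we assume that instances are feasible.

Fix a $b$-flow $M$. For $e\in M$, let $s_e$ be its tail, $t_e$ its head, and $\bar e$ the reverse arc from $t_e$ to $s_e$. For $H\supseteq M$, the \emph{residual digraph} $D(H)$ consists of the arcs of $H\setminus M$ and the arcs $\bar e$ with $e\in M$. The arc $\bar e$ has the same cost as $e$. In the matching case, the cycles of $D(H)$ are the $M$-alternating cycles.

\begin{fact}\label{fact:cut}
A set $H\supseteq M$ is $k$-robust if and only if every $X\subseteq V$ satisfies
\[
|\delta^+_{D(H)}(X)|\ \ge\ \min\{k,\,|\delta^+_H(X)\cap A^*|\}.
\]
\end{fact}

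A \emph{request} is a triple $(S,T,f)$, where $S$ and $T$ are vertex sets and $f$ is an arc or the symbol $\bot$. A digraph $N$ \emph{satisfies} the request if $N-f$ contains a path from $S$ to $T$. Here $N-f=N$ if $f$ is not an arc of $N$. Let $\Lambda:=M\cap A^*$ and consider the following requests in $D(A)$.
\begin{enumerate}
\item[(R0)] $(\{s_e\},\{t_e\},\bot)$ for $e\in\Lambda$.
\item[(R1)] $(\{s_e\},\{t_e\},f)$ for $e\in\Lambda$ and $f\in A^*\setminus M$.
\item[(R2)] $(\{s_e,s_{e'}\},\{t_e,t_{e'}\},f)$ for distinct $e,e'\in\Lambda$ and every arc $f\ne\bar e,\bar e'$ of $D(A)$.
\end{enumerate}
In (R2) the arc $f$ need not be vulnerable. It plays the role of a bottleneck that the two repairs cannot both use.

\begin{fact}\label{fact:requests}
A set $H\supseteq M$ is $1$-robust if and only if $D(H)$ satisfies all requests \textup{(R0)}. It is $2$-robust if and only if $D(H)$ satisfies all requests \textup{(R0)}, \textup{(R1)} and \textup{(R2)}.
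\end{fact}

\section{The \reqcover Problem}
\label{sec:cover}

By Fact~\ref{fact:requests}, we have to solve the following problem. The restriction on the costs will be removed by scaling.

\begin{quote}
\reqcover\\
\textbf{instance:} Digraph $D=(V,A)$, costs $c\colon A\to\{1,\dots,n+1\}$, a set of $O(n^3)$ requests.\\
\textbf{task:} Find a cheapest arc set that satisfies all requests.
\end{quote}

In general this problem contains \dsf, so we compare ourselves only with solutions of a special form. A \emph{junction} is a pair $(\rho,J)$ of a vertex $\rho$, its \emph{root}, and an arc set $J$. It \emph{serves} the request $(S,T,f)$ if $J-f$ contains a path from $S$ to $\rho$ and a path from $\rho$ to $T$. A family of junctions has \emph{overlap} $\omega$ if each arc belongs to at most $\omega$ of its members.

\begin{theorem}\label{thm:cover}
There is a deterministic algorithm with the following property. It receives an instance of \reqcover and positive integers $h\le\log_2n$ and $\omega\le n^{O(1)}$, and runs in time $n^{O(h)}$. Suppose that every request is served by a member of a family of junctions that has overlap $\omega$ and uses only arcs of a set $N\subseteq A$. Then the algorithm returns a feasible solution of cost $O(\omega^3h^4n^{3/h}\log^4n)\cdot c(N)$.
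\end{theorem}

\subsection{Shallow Trees}

Georgiadis and Tarjan~\cite{GT} proved the following. If all vertices of a digraph are reachable from $\rho$, then there are two spanning arborescences rooted at $\rho$ such that, for every vertex $v$, the two tree paths to $v$ share only vertices that lie on every $\rho$-$v$ path. Subdividing each arc gives the version we need.

\begin{fact}\label{fact:divergent}
Let $(\rho,J)$ be a junction. There are two arborescences in $J$ rooted at $\rho$ such that, whenever $\rho$ reaches $v$ in $J-f$, one of them contains a $\rho$-$v$ path that avoids $f$.
\end{fact}

The next lemma is Zelikovsky's height reduction~\cite{Zel,HRZ} in the form used in~\cite{GL}.

\begin{lemma}\label{lem:height}
Let $\Theta$ be an arborescence with at most $m^h$ non-root vertices. There is a tree $\Theta'$ of height at most $h$, with the same vertices and the same root, in which the parent of each vertex is one of its proper ancestors in $\Theta$. Moreover, if each edge of $\Theta'$ is replaced by the corresponding path of $\Theta$, then each arc of $\Theta$ lies on at most $hm$ of these paths.
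\end{lemma}

Both statements also apply with all arcs reversed. We will also use the rounding theorem of Garg, Konjevod and Ravi~\cite{GKR}, derandomized in~\cite{CCGG}.

\begin{fact}\label{fact:gkr}
Consider a rooted tree with edge costs and $q$ groups of at most $\nu$ nodes each. Let $x$ be edge capacities that admit, for each group separately, a unit flow from the root to that group. Then one can find in deterministic polynomial time a subtree that contains the root and meets all groups, and whose cost is $O(\log(2\nu)\log(2q))$ times the cost of $x$.
\end{fact}

\subsection{Bundles}

A \emph{bundle} $B$ from $u$ to $v$ is a non-empty list of $u$-$v$ paths. Its cost $c(B)$ is the cost of their union, and $I(B)$ is the set of arcs common to all of them. So $B$ connects $u$ to $v$ after the deletion of any one arc outside $I(B)$.

\begin{lemma}\label{lem:bundle}
Let $g$ be a positive integer and let $w$ assign positive integer weights to the arcs, where $g$ and $w$ are bounded by $n^{O(1)}$. In polynomial time we can compute a family of bundles with the following property. For every path $Q$ with at least one arc, the family contains a bundle $B_Q$ with the same first and last vertex as $Q$ such that
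\[
c(B_Q)\le 6g^2\,c(Q)\qquad\text{and}\qquad w\bigl(I(B_Q)\setminus Q\bigr)\le\frac2g\,w(Q).
\]
\end{lemma}

\begin{proof}
We build one bundle for each pair of distinct vertices $u,v$ such that $u$ reaches $v$ and each pair of positive integers $\alpha\le c(A)$ and $\beta\le w(A)$. Let $P_1$ be a $u$-$v$ path $P$ that minimizes $c(P)/\alpha+w(P)/\beta$. For $i\ge1$ put $I_i:=P_1\cap\dots\cap P_i$, and let $P_{i+1}$ be a $u$-$v$ path $P$ that minimizes
\[
\frac{c(P)}{\alpha}+\frac{g\cdot w(P\cap I_i)}{\beta}.
\]
The bundle is $(P_1,\dots,P_{2g+1})$. Each step is a shortest path computation.

Given $Q$, let $B_Q$ be the bundle built for its ends, $\alpha=c(Q)$ and $\beta=w(Q)$. Comparing $P_1$ with $Q$ gives $c(P_1)\le2\alpha$ and $w(I_1)\le2\beta$. Comparing $P_{i+1}$ with $Q$ gives $c(P_{i+1})\le(1+g)\alpha$ and
\[
w(I_{i+1})\ \le\ \frac\beta g+w(Q\cap I_i)\ =\ w(I_i)+\frac\beta g-w(I_i\setminus Q).
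\]
Hence $c(B_Q)\le2\alpha+2g(1+g)\alpha\le6g^2\alpha$. Suppose that $w(I_{2g+1}\setminus Q)>2\beta/g$. The sets $I_i$ decrease, so the same inequality holds for every $i\le 2g$. Then each of the $2g$ steps lowers $w(I_i)$ by more than $\beta/g$, which contradicts $w(I_1)\le2\beta$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $\kappa:=4\omega h\lceil n^{1/h}\rceil$ and $g:=8\kappa$. The algorithm works in rounds. Let $\calR$ be the set of requests that are not yet satisfied at the start of a round. For each arc $f$, let $w(f)$ be $1$ plus $n$ times the number of requests in $\calR$ whose third entry is $f$. Then $w(A)\le2n|\calR|$. Compute the bundles of Lemma~\ref{lem:bundle} for $w$ and $g$.

For each vertex $\rho$ we form a rooted tree $\calT^+_\rho$. Its nodes are the sequences of at most $h$ bundles in which the first bundle starts at $\rho$ and each further bundle starts where the previous one ends. The root is the empty sequence, which ends at $\rho$. The parent of a sequence is obtained by dropping its last bundle $B$, and the edge between them costs $c(B)$. A node is \emph{good} for $(S,T,f)$ if it ends in $T$ and $f\notin I(B)$ for each of its bundles $B$. Symmetrically, $\calT^-_\rho$ consists of sequences that lead to $\rho$ and grow backwards, and its good nodes start in $S$. Both trees have size $n^{O(h)}$. If we buy the bundles of a good node in each of the two trees, then the request is satisfied.

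For each $\rho$ we solve the following linear program. It has capacities $x\ge0$ on the edges of both trees and values $y_R\ge0$ for $R\in\calR$ with $\sum_Ry_R=1$. For each $R$ and each of the two trees, $x$ must admit a flow of value $y_R$ from the root to the nodes that are good for $R$. The objective is to minimize the cost of $x$. Let $\lambda$ be the smallest optimal value over all $\rho$.

\begin{claim}\label{clm:lp}
$\lambda\le12g^2\kappa\cdot c(N)/|\calR|$.
\end{claim}
\begin{proof}
For each junction $(\rho,J)$ of the given family, take the two arborescences of Fact~\ref{fact:divergent} directed away from $\rho$ and the two directed towards $\rho$. Apply Lemma~\ref{lem:height} to each of the four. Let $\mathcal Q$ be the multiset of all paths that correspond to edges of the resulting shallow trees, over all junctions. Each arc lies on at most $\kappa$ members of $\mathcal Q$, and only arcs of $N$ are used. Replacing each $Q\in\mathcal Q$ by $B_Q$ maps the shallow trees of $(\rho,J)$ onto subtrees of $\calT^+_\rho$ and $\calT^-_\rho$. The total cost of all these subtrees is at most $6g^2\kappa\,c(N)$.

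Call a request $(S,T,f)\in\calR$ \emph{lost} if $f\in I(B_Q)\setminus Q$ for some $Q\in\mathcal Q$. By the definition of $w$, the number of lost requests is at most
\[
\frac1n\sum_{Q\in\mathcal Q}w\bigl(I(B_Q)\setminus Q\bigr)\ \le\ \frac{2}{gn}\sum_{Q\in\mathcal Q}w(Q)\ \le\ \frac{2\kappa}{gn}\,w(A)\ \le\ \frac{|\calR|}2.
\]
Assign every other request $(S,T,f)$ to a junction $(\rho,J)$ that serves it. One of the arborescences of this junction has a path from $\rho$ to $T$ that avoids $f$. This path is a concatenation of at most $h$ members $Q$ of $\mathcal Q$. None of them contains $f$ and the request is not lost, so $f\notin I(B_Q)$ for each of them. Hence the subtree of $\calT_\rho^+$ obtained from this junction contains a good node. The same holds for $\calT_\rho^-$.

By averaging, some junction has $p\ge1$ assigned requests and subtrees of total cost at most $p\cdot12g^2\kappa\,c(N)/|\calR|$. Set $x=1/p$ on these subtrees, $y=1/p$ on these requests, and all other variables to zero. This is a feasible solution for its root.
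\end{proof}

Take a solution $(x,y)$ of value $\lambda$ and sort the requests so that $y_1\ge y_2\ge\cdots$. Let $\eta:=\sum_{i\le|\calR|}1/i=O(\log n)$. Since the $y_i$ sum to one, there is an $i$ with $y_i\ge1/(i\eta)$. In both trees, the capacities $x/y_i$ admit a unit flow to the good nodes of each of the first $i$ requests. Applying Fact~\ref{fact:gkr} to each tree, we find bundles that satisfy these $i$ requests at cost
\[
O(h\log^2n)\cdot\lambda/y_i\ =\ i\cdot O(h\log^3n)\cdot\lambda.
\]
We buy them and start the next round.

By Claim~\ref{clm:lp}, a round pays $O(\kappa^3h\log^3n)\cdot c(N)/|\calR|$ for each request that it satisfies. Summing the harmonic series bounds the total cost by $O(\kappa^3h\log^4n)\cdot c(N)$. Since $\kappa=O(\omega hn^{1/h})$, this proves the theorem.
\end{proof}

\section{Augmentation Against Two Failures}
\label{sec:main}

We return to the setting of Section~\ref{sec:requests}. The following theorem shows that the hypothesis of Theorem~\ref{thm:cover} holds for every feasible solution.

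\begin{theorem}\label{thm:structure}
Let $H\supseteq M$ be $2$-robust. Then there is a family of junctions in $D(H)$ with overlap $O(\log^2n)$ such that each of the requests \textup{(R0)}, \textup{(R1)} and \textup{(R2)} is served by one of them.
\end{theorem}

We use a standard property of dyadic intervals. For an integer $j\ge1$, let $2^{a(j)}$ be the largest power of two that divides $j$, and put $\Delta(j):=[\,j-2^{a(j)},\,j+2^{a(j)})$.

\begin{fact}\label{fact:dyadic}
Each integer lies in $\Delta(j)$ for $O(\log n)$ values $j\le n$. If $1\le i<d$ are integers and $j\in(i,d]$ maximizes $a(j)$, then $[i,d]\subseteq\Delta(j)$.
\end{fact}

Indeed, the intervals $\Delta(j)$ with the same value $a(j)$ are disjoint. Also, both endpoints of $\Delta(j)$ are divisible by $2^{a(j)+1}$, so for the maximizing $j$ neither of them lies in $(i,d]$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
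\setcounter{claim}{0}
Let $N:=D(H)$. By Fact~\ref{fact:requests}, $N$ satisfies all requests. The requests (R0) say that every arc $\bar e$ with $e\in\Lambda$ lies on a cycle of $N$. The requests (R2) give the following property.
\begin{enumerate}
\item[$(*)$] Let $e,e'\in\Lambda$ be distinct and let $f\ne\bar e,\bar e'$ be an arc. If neither $\bar e$ nor $\bar e'$ lies on a cycle of $N-f$, then $N-f$ contains an $s_e$-$t_{e'}$ path or an $s_{e'}$-$t_e$ path.
\end{enumerate}

Consider a request $(S,T,f)$. Suppose that $\bar e$ lies on a cycle of $N-f$, where $e$ is one of the at most two arcs of $\Lambda$ that define the request. Then we call the request \emph{closed} and replace it by the stronger request $(\{s_e\},\{t_e\},f)$. Every other request is called \emph{open}. An open request is of type (R2), and $(*)$ applies to it.

The cycle of a closed request lies in one strong component of $N$. For an open request, all cycles through $\bar e$ or $\bar e'$ use $f$, so $\bar e$, $\bar e'$ and $f$ lie in one strong component. A path between two vertices of a strong component stays inside it, and different components share no arc. We may therefore treat the components separately and assume that $N$ is strongly connected.

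Fix a vertex $r$ and put the junction $(r,N)$ into the family. If it does not serve $(S,T,f)$, then $f$ is an arc of $N$, and in $N-f$ either $r$ reaches no vertex of $T$ or no vertex of $S$ reaches $r$. Reversing all arcs and exchanging $s_e$ with $t_e$ preserves $(*)$ and turns the second case into the first. At the price of doubling the overlap, it thus suffices to serve the requests with $T\subseteq Y_f$, where
\[
Y_f:=\{v : v\text{ is not reachable from }r\text{ in }N-f\}.
\]
Let $\calY$ be the family of non-empty sets $Y_f$. The first claim collects standard facts about dominators.

\begin{claim}\label{clm:dom}
The family $\calY$ is laminar. Each $Y=Y_f\in\calY$ is entered by exactly one arc, namely $f$, and the head of $f$ reaches all of $Y$ in $N[Y]$. A path of $N-f$ that ends in $Y$ lies in $N[Y]$.
\end{claim}
\begin{proof}
By the definition of $Y_f$, no arc other than $f$ enters it. Since $r\notin Y_f$ reaches every vertex in $N$, everything except laminarity follows. Let $v\in Y_f\cap Y_{f'}$ with $f\ne f'$. An $r$-$v$ path contains both arcs, say $f$ before $f'$. Then the head of $f'$ reaches $v$ in $N-f$, so it lies in $Y_f$. Every path from $r$ to a vertex of $Y_{f'}$ visits this head and therefore uses $f$. So $Y_{f'}\subseteq Y_f$.
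\end{proof}

We write $f_Y$ for the arc that enters $Y\in\calY$. Define
\[
Z(Y):=\{e\in\Lambda : t_e\in Y\text{ and $\bar e$ lies on no cycle of }N[Y]\}.
\]
For $e,e'\in Z(Y)$, write $e\prec_Ye'$ if $N[Y]$ contains an $s_e$-$t_{e'}$ path.

\begin{claim}\label{clm:chain}
The relation $\prec_Y$ is a strict total order on $Z(Y)$. If $Z(Y)$ consists of $e_1\prec_Y\dots\prec_Ye_q$ with $q\ge1$, then $N[Y]$ contains a path $P(Y)$ from $t_{e_1}$ to $t_{e_q}$ that traverses $\bar e_1,\dots,\bar e_{q-1}$ in this order.
\end{claim}
\begin{proof}
Let $e\in Z(Y)$. The tail of $\bar e$ lies in $Y$, so $\bar e\ne f_Y$. By Claim~\ref{clm:dom}, $\bar e$ lies on no cycle of $N-f_Y$. Hence $(*)$ and Claim~\ref{clm:dom} show that any two elements of $Z(Y)$ are comparable. The relation is irreflexive by the definition of $Z(Y)$. It is transitive because an $s_e$-$t_{e'}$ path, the arc $\bar e'$ and an $s_{e'}$-$t_{e''}$ path can be concatenated.

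Now concatenate $\bar e_1$, an $s_{e_1}$-$t_{e_2}$ path in $N[Y]$, the arc $\bar e_2$, and so on, up to $t_{e_q}$. If this walk repeated a vertex, then the closed walk between the two occurrences would contain some $\bar e_i$. This is impossible, so the walk is a path.
\end{proof}

We now associate with each remaining request $(S,T,f)$ a set $Y\in\calY$ with $Y\subseteq Y_f$ and a \emph{route} $\pi$ in $N[Y]$.
\begin{itemize}
\item For a closed request, $\pi$ is a cycle of $N-f$ through $\bar e$, traversed from $t_e$ to $t_e$. It lies in $Y_f$ by Claim~\ref{clm:dom}. We let $Y$ be the smallest member of $\calY$ that contains $\pi$.
\item For an open request, $Y$ is the smallest member of $\calY$ that contains $t_e$ and $t_{e'}$. Since $N[Y]\subseteq N-f$, we have $e,e'\in Z(Y)$, say $e\prec_Ye'$. We let $\pi$ be the subpath of $P(Y)$ from $t_e$ to $t_{e'}$.
\end{itemize}
In both cases $\pi$ avoids $f$, begins with the arc $\bar e$ and ends in $T$. The head of $\bar e$ is $s_e\in S$. So the request is served by any junction that contains $\pi$ and whose root is the head of an arc of $\pi$.

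Partition the laminar family $\calY$ into chains by joining each set to one of its largest children; this is the heavy path decomposition~\cite{ST}. Any other child has at most half the size of its parent. So each vertex lies in the largest set of at most $1+\log_2n$ chains.

Fix a chain $Y_1\supset Y_2\supset\dots\supset Y_p$. Put $Y_{p+1}:=\emptyset$ and call $L_i:=Y_i\setminus Y_{i+1}$ its $i$-th \emph{layer}. For $2\le j\le p$, let $J_j$ be the subgraph of $N$ induced by the union of the layers with index in $\Delta(j)$. We add the following junctions to the family.
\begin{enumerate}
\item[(J1)] For $2\le j\le p$, the set $J_j$ rooted at the head of $f_{Y_j}$.
\item[(J2)] For $2\le j\le p$ with $Z(Y_j)\ne\emptyset$, the set $J_j$ rooted at $s_{e^*}$, where $e^*$ is the last element of $Z(Y_j)$.
\item[(J3)] For each $i$, each strong component of $N[L_i]$, rooted at any of its vertices.
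\item[(J4)] For each $i$ with $Z(Y_i)\neq\emptyset$, number the vertices of $P(Y_i)$ as $x_1,x_2,\dots$. For each $j$, take the arcs of $P(Y_i)$ whose two ends lie in $L_i$ and have indices in $\Delta(j)$, with root $x_j$.
\end{enumerate}
These junctions use only arcs of $N[Y_1]$. By Fact~\ref{fact:dyadic} and the disjointness of the layers, they have overlap $O(\log n)$. All chains together thus have overlap $O(\log^2n)$. It remains to prove the following.

\begin{claim}
Every request whose set $Y$ belongs to the chain is served by one of the junctions \textup{(J1)--(J4)}.
\end{claim}

Let $Y=Y_i$. By the minimality of $Y$, the route $\pi$ meets $L_i$. Let $d\ge i$ be the largest index of a layer that $\pi$ meets.

Suppose first that $d=i$, so that $\pi$ lies in $L_i$. If the request is closed, then $\pi$ lies in a strong component of $N[L_i]$. This component does not contain $f$, so its junction (J3) serves the request. If the request is open, then $\pi$ is a subpath $x_u,\dots,x_v$ of $P(Y_i)$ with $u<v$. By Fact~\ref{fact:dyadic}, there is a $j\in(u,v]$ with $[u,v]\subseteq\Delta(j)$, and the corresponding junction (J4) serves the request.

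Now suppose that $d>i$. Choose $j\in(i,d]$ with $[i,d]\subseteq\Delta(j)$. Then $\pi\subseteq J_j$, and $\pi$ has vertices both inside and outside $Y_j$. If $\pi$ enters $Y_j$, then it uses $f_{Y_j}$, and (J1) serves the request. This covers all closed requests.

In the remaining case the request is open, $t_e\in Y_j$ and $t_{e'}\notin Y_j$. Since $e\in Z(Y)$, we also have $e\in Z(Y_j)$. Let $e^*$ be the last element of $Z(Y_j)$. We show that $\pi$ traverses $\bar e^*$, so that (J2) serves the request. This is clear if $e^*=e$. Otherwise $s_e$ reaches $t_{e^*}$ in $N[Y_j]$. The head of $f_{Y_j}$ reaches $t_e$ in $N[Y_j]$, while $\bar e$ lies on no cycle of $N[Y]$. Therefore
\begin{equation}\label{eq:noentry}
\text{no walk in $N[Y]$ that starts at $s_e$ uses the arc $f_{Y_j}$.}
\end{equation}
Suppose that $\bar e^*$ lies on a cycle of $N[Y]$. This cycle contains $t_{e^*}\in Y_j$ and is not contained in $Y_j$, so it uses $f_{Y_j}$. It is reachable from $s_e$, which contradicts~\eqref{eq:noentry}. Hence $e^*\in Z(Y)$ and $e\prec_Ye^*$.

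Finally, $e'\ne e^*$ because $t_{e'}\notin Y_j$. If $e'\prec_Ye^*$, then $N[Y]$ contains a walk from $s_e$ through $t_{e'}$ to $t_{e^*}$. This walk enters $Y_j$, again contradicting~\eqref{eq:noentry}. So $e\prec_Ye^*\prec_Ye'$, and $\pi$ traverses $\bar e^*$ by Claim~\ref{clm:chain}.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $k\in\{1,2\}$. For every integer $h$ with $1\le h\le\log_2n$, the problem \kflow{k} admits a deterministic $O(h^4n^{3/h}\log^{10}n)$-approximation algorithm with running time $n^{O(h)}$.
\end{theorem}

\begin{proof}
Let $H^*$ be an optimal solution. By trying all possibilities, we may assume that we know the largest cost $\gamma$ of an arc of $H^*$. Delete all more expensive arcs. If $\gamma=0$, return the remaining arcs. Otherwise replace each cost $c(a)$ by $1+\lfloor nc(a)/\gamma\rfloor$. The new cost of any arc set is at least $n/\gamma$ times its old cost. The new cost of $H^*$ is at most $2n/\gamma$ times its old cost, because $c(H^*)\ge\gamma$. So we lose at most a factor of two by working with the new costs, which lie in $\{1,\dots,n+1\}$.

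Compute a cheapest $b$-flow $M$. Then $c(M)\le c(H^*)$. The set $H^*\cup M$ is $k$-robust, and $N:=D(H^*\cup M)$ costs at most $2c(H^*)$. For $k=2$, Theorem~\ref{thm:structure} provides a family of junctions in $N$ with overlap $\omega=O(\log^2n)$ that serves all requests. For $k=1$, the strong components of $N$, with arbitrary roots, serve all requests (R0).

Apply Theorem~\ref{thm:cover} to $D(A)$ and these requests. Let $H$ consist of $M$ and the arcs of $A\setminus M$ that the algorithm buys. Then $D(H)$ contains all bought arcs, so $H$ is $k$-robust by Fact~\ref{fact:requests}. Its cost is $O(h^4n^{3/h}\log^{10}n)\cdot c(H^*)$.
\end{proof}

Taking a constant $h>3/\varepsilon$, or $h=\lfloor\log_2n\rfloor$, gives the result announced in the introduction.

\begin{corollary}\label{cor:main}
\kma{2} admits a polynomial-time $O(n^\varepsilon)$-approximation algorithm for every $\varepsilon>0$, and an $O(\log^{14}n)$-approximation algorithm with running time $n^{O(\log n)}$.
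\end{corollary}

The same guarantees hold for $\ell$ disjoint $s$-$t$ paths under up to two failures of vulnerable arcs, by taking $b(s)=\ell$ and $b(t)=-\ell$. They also hold for the problem of~\cite{GL}. To see this, add a free arc from the root to each terminal, let each terminal demand one unit from the root, and make all arcs vulnerable. By Fact~\ref{fact:cut}, a set that contains the new arcs is $2$-robust exactly when its old arcs contain two arc-disjoint paths from the root to each terminal.

\section{Relation to Directed Steiner Problems}
\label{sec:hard}

We now show that a substantially better guarantee would require progress on \dst. The construction is the gadget of~\cite{HMS}, restricted to a single source and with each vertex replaced by $k+1$ copies.

\begin{proposition}\label{prop:hard}
Fix $k\ge1$. An $\alpha$-approximation algorithm for \kma{k} yields a $(k+1)^2\alpha$-approximation algorithm for \dst. The reduction runs in polynomial time.
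\end{proposition}

\begin{proof}
Consider a feasible instance of \dst with root $r$. By attaching a free pendant arc to each terminal, we may assume that the terminals are sinks different from $r$. For each non-terminal $v$, create sets $U_v$ and $W_v$ of $k+1$ vertices each and join them completely. For each terminal $t$, create singletons $U_t=\{u_t\}$ and $W_t=\{w_t\}$, and join $u_t$ to $w_t$ and to all of $W_r$. These edges form the given graph. Let $M$ match the $i$-th vertex of $U_v$ to the $i$-th vertex of $W_v$, for all $v$ and $i$.

For each arc $vv'$, every edge between $U_v$ and $W_{v'}$ costs as much as $vv'$. We call these edges \emph{regular}. Every other missing edge costs more than all regular edges together.

Given a Steiner tree, buy all regular edges that belong to its arcs. This multiplies its cost by at most $(k+1)^2$. In the residual digraph, each $e\in M$ now has $k$ arc-disjoint $s_e$-$t_e$ paths. For a non-terminal $v$, these paths use the other $k$ matching edges between $U_v$ and $W_v$. For a terminal, they follow different copies of its path in the Steiner tree. So the inequality of Fact~\ref{fact:cut} holds for every set $X$ that is left by an arc of $M$, and it holds trivially for all other sets. The augmented graph is therefore $k$-robust.

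Conversely, let $L$ be feasible. We may assume that all its edges are regular, since otherwise the set of all regular edges is feasible and cheaper. For each terminal $t$, the residual digraph contains a $u_t$-$w_t$ path, and its second vertex lies in $W_r$. After its last visit to $U_r\cup W_r$, this path visits no other terminal, because terminals lead only to $W_r$. So it projects to an $r$-$t$ walk along arcs for which $L$ contains an edge. These arcs connect $r$ to all terminals and cost at most $c(L)$.
\end{proof}

Together with the theorem of Halperin and Krauthgamer~\cite{HK}, this gives the following.

\begin{corollary}
For every $\varepsilon>0$, \kma{2} admits no polynomial-time $\log^{2-\varepsilon}n$-approximation algorithm unless $\mathsf{NP}\subseteq\mathsf{ZTIME}(n^{\mathrm{polylog}(n)})$.
\end{corollary}

The reduction does not extend to \dsf, contrary to what is stated in~\cite[Section~5]{HMS}. That reduction adds a free arc from $t_i$ to $s_i$ for each demand pair. It then argues that a cycle through $t_i$ contains an $s_i$-$t_i$ path of the input digraph. However, the cycle may use the added arcs of other pairs. Take two pairs, each joined by an expensive path, together with free arcs $s_1t_2$ and $s_2t_1$. Then the cycle $s_1,t_2,s_2,t_1$ costs nothing, although it connects neither pair in the input digraph. By Theorem~\ref{thm:main} and the hardness of \dsf~\cite{DK}, the reduction cannot be repaired unless $\mathsf{NP}$ has quasi-polynomial time algorithms. The $\log^{2-\varepsilon}n$ lower bound of~\cite{HMS} remains valid, by Proposition~\ref{prop:hard} with $k=1$.

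\section{Conclusion}
\label{sec:conclusion}

We showed that protecting a bipartite perfect matching, or any unit-capacity flow, against two failures admits the same type of approximation guarantees as \dst, which it contains. The reason is that the pairwise demands force the matching edges behind a bottleneck onto one path, and that these paths can be cut into rooted pieces with little overlap.

We expect the same guarantees for every constant number of failures, but we have not proved this. Our argument uses in two places that a request avoids only one arc: in the laminarity of the sets $Y_f$ and in Fact~\ref{fact:divergent}. The latter has no analogue for two deleted arcs. Take two paths $x_0,\dots,x_m$ and $y_0,\dots,y_m$ and all arcs $x_jy_j$. For $0<j<m$, deleting $x_jx_{j+1}$ and $y_{j-1}y_j$ leaves exactly one $x_0$-$y_m$ path, and these $m-1$ paths are distinct. A proof for three failures would have to use robustness to avoid such configurations, or handle them in some other way.

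\begin{thebibliography}{99}
\bibitem{ABM} D.~Adjiashvili, V.~Bindewald, D.~Michaels. Robust assignments via ear decompositions and randomized rounding. ICALP 2016. arXiv:1607.02437.
\bibitem{AHMS} D.~Adjiashvili, F.~Hommelsheim, M.~M\"uhlenthaler, O.~Schaudt. Fault-tolerant edge-disjoint paths --- beyond uniform faults. arXiv:2009.05382, 2020.
\bibitem{ASZ} D.~Adjiashvili, S.~Stiller, R.~Zenklusen. Bulk-robust combinatorial optimization. \emph{Math. Program.} 149, 2015.
\bibitem{CCC} M.~Charikar, C.~Chekuri, T.~Cheung, Z.~Dai, A.~Goel, S.~Guha, M.~Li. Approximation algorithms for directed Steiner problems. \emph{J. Algorithms} 33, 1999.
\bibitem{CCGG} M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha. Rounding via trees: deterministic approximation algorithms for group Steiner trees and $k$-median. STOC 1998.
\bibitem{CEGS} C.~Chekuri, G.~Even, A.~Gupta, D.~Segev. Set connectivity problems in undirected graphs and the directed Steiner network problem. \emph{ACM Trans. Algorithms} 7, 2011.
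\bibitem{DK} Y.~Dodis, S.~Khanna. Design networks with bounded pairwise distance. STOC 1999.
\bibitem{GKR} N.~Garg, G.~Konjevod, R.~Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. \emph{J. Algorithms} 37, 2000.
\bibitem{GT} L.~Georgiadis, R.~E.~Tarjan. Dominator tree certification and divergent spanning trees. \emph{ACM Trans. Algorithms} 12, 2016.
\bibitem{GL} F.~Grandoni, B.~Laekhanukit. Surviving in directed graphs: a quasi-polynomial-time polylogarithmic approximation for two-connected directed Steiner tree. STOC 2017. arXiv:1611.01644.
\bibitem{HK} E.~Halperin, R.~Krauthgamer. Polylogarithmic inapproximability. STOC 2003.
\bibitem{HRZ} C.~S.~Helvig, G.~Robins, A.~Zelikovsky. An improved approximation scheme for the group Steiner problem. \emph{Networks} 37, 2001.
\bibitem{HMS} F.~Hommelsheim, M.~M\"uhlenthaler, O.~Schaudt. How to secure matchings against edge failures. arXiv:1805.01299, 2018.
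\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{ST} D.~D.~Sleator, R.~E.~Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26, 1983.
\bibitem{Zel} A.~Zelikovsky. A series of approximation algorithms for the acyclic directed Steiner tree problem. \emph{Algorithmica} 18, 1997.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proofs Omitted from Section~\ref{sec:requests}}

\begin{proof}[Proof of Fact~\ref{fact:cut}]
By Gale's theorem and the integrality of flows~\cite[Chapter~11]{Sch}, $H\setminus F$ contains a $b$-flow if and only if $|\delta^+_{H\setminus F}(X)|\ge b(X)$ for all $X\subseteq V$. Since $b(X)=|\delta^+_M(X)|-|\delta^-_M(X)|$, we have
\[
|\delta^+_H(X)|-b(X)=|\delta^+_{H\setminus M}(X)|+|\delta^-_M(X)|=|\delta^+_{D(H)}(X)|.
\]
So the condition for $F$ and $X$ reads $|F\cap\delta^+_H(X)|\le|\delta^+_{D(H)}(X)|$. Maximizing the left side over all $F\subseteq A^*$ with $|F|\le k$ gives the statement.
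\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:requests}]
Every arc of $H\setminus M$ that leaves $X$ also leaves it in $D(H)$. So for $k=2$ the inequality of Fact~\ref{fact:cut} fails for $X$ exactly in the following cases.
\begin{enumerate}
\item[(a)] No arc of $D(H)$ leaves $X$, and some $e\in\Lambda$ leaves $X$.
\item[(b)] Exactly one arc $f$ of $D(H)$ leaves $X$, it belongs to $A^*\setminus M$, and some $e\in\Lambda$ leaves $X$.
\item[(c)] Exactly one arc $f$ of $D(H)$ leaves $X$, and two distinct arcs $e,e'\in\Lambda$ leave $X$.
\end{enumerate}
For $k=1$ it fails exactly in case (a). The three cases give unsatisfied requests of types (R0), (R1) and (R2), respectively. In case (c) we have $f\ne\bar e,\bar e'$ because $\bar e$ and $\bar e'$ enter $X$.

Conversely, suppose that $(S,T,f)$ is not satisfied, and let $X$ be the set of vertices reachable from $S$ in $D(H)-f$. The arcs of $\Lambda$ that define the request leave $X$, and no arc of $D(H)$ other than $f$ does. So one of the three cases occurs, and for a request (R0) it is case (a).
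\end{proof}

\subsection{Proofs Omitted from Section~\ref{sec:cover}}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
We use induction on $h$. For $h=1$, make every non-root vertex a child of the root. Let $h>1$. As long as some non-root vertex has a remaining subtree with more than $m^{h-1}$ vertices, choose a deepest such vertex, call it a \emph{hub}, and remove its subtree. There are fewer than $m$ hubs, and we make them children of the root in $\Theta'$.

When a hub is removed, the remaining subtree of each of its children has at most $m^{h-1}$ vertices. At the end, the same holds for the remaining children of the root. Each of these small subtrees, together with the hub or root from which it hangs, is an arborescence with at most $m^{h-1}$ non-root vertices. These arborescences are arc-disjoint, and we apply the induction hypothesis to each. The resulting tree has height at most $h$. An arc of $\Theta$ lies on fewer than $m$ paths from the root to hubs and on at most $(h-1)m$ other paths.
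\end{proof}

\end{document}
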